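\documentclass[journal,draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ub}{\bar{\mathcal U}}
\newcommand{\w}{\mathbf w}

\begin{document}
\title{A Short Proof of the Optimal Load for the Cyclically $L$-Separated Placement in Multi-Access Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers the $(K,L,M,N)$ multi-access coded caching (MACC) system, in which $N\ge K$ files are served to $K$ users, each reading $L$ cyclically consecutive caches of size $M$. Wan, Wei, Cheng, and Caire recently showed that the optimal load under the cyclically $L$-separated placement is $q(q+t)/(K(t+1))$, where $t=KM/N$ and $q=K-tL$. Their scheme uses the minors of a random matrix. Its decodability rests on the Schwartz--Zippel lemma and on a leading-term analysis of a determinant whose entries are themselves determinants. We give a short and elementary proof of the same theorem for all parameters. The server broadcasts one symmetric polynomial, whose number of coefficients equals the converse bound. Each user evaluates this polynomial at prescribed points, which removes all interference and leaves a triangular system. The proof needs no determinants and no randomness, and the scheme works over every field with at least $K$ elements.
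\end{abstract}

\section{Introduction}
In coded caching~\cite{MN}, caches are filled before the demands are known, so that one coded broadcast can later help many users. Hachem \textit{et al.}~\cite{HKD} introduced the multi-access version, in which $K$ caches lie on a cycle and each of $K$ users reads $L$ consecutive ones. The library has $N\ge K$ files, each cache holds the equivalent of $M$ files, and the load is the worst-case length of the broadcast, measured in files.

\subsection{Case $L=1$}
With one cache per user and integer $t=KM/N$, the scheme of Maddah-Ali and Niesen (MN)~\cite{MN} has load $(K-t)/(t+1)$. No scheme with uncoded placement does better~\cite{WTP,YMA}. The converse in~\cite{WTP} uses the acyclic bound of index coding~\cite{BBJK}.

\subsection{General case $L>1$}
A natural placement for $L>1$ splits every file evenly among all sets of $t$ caches at pairwise cyclic distance at least $L$. This is the cyclically $L$-separated placement. Put $q=K-tL$. Reddy and Karamchandani achieved the load $q^2/K$ with it~\cite{RK} and later lowered this load through structured index coding~\cite{RK2}. Cheng \textit{et al.}~\cite{CWLZC} achieved $q/(t+1)$ and gave a converse for a fixed separated placement. These bounds do not meet in general.

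Wan, Wei, Cheng, and Caire~\cite{WWCC} closed the gap by proving that the optimal load for this placement is $q(q+t)/(K(t+1))$. Their converse is an acyclic bound. Their scheme assigns a random vector to each user and takes minors of the resulting matrix as encoding coefficients. To our knowledge, theirs is the only previous proof.

\subsection{Motivation and Contributions}
The difficult part of~\cite{WWCC} is to show that, once the interference is cancelled, each user's remaining equations have full rank. We remove this difficulty by choosing equations that are triangular. Our contributions are as follows.
\begin{itemize}
\item We give a self-contained proof of the main theorem of~\cite{WWCC}. Its decodability part uses only that a product of linear factors vanishes exactly at its roots, together with the following observation. The users whose indices are those of the caches storing one subfile all know that subfile, and, once the cycle is cut open, they can all know another subfile only if it is stored further to the right.
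\item The scheme is explicit, needs only $K$ field elements, and is decoded by back-substitution. As a by-product, the determinant scheme of~\cite{WWCC} is decodable for every maximum distance separable (MDS) generating matrix.
\end{itemize}

Several ingredients come from earlier work. The load formula and the acyclic set in Section~\ref{sec:converse} are from~\cite{WWCC}. So is the alignment principle, by which the coefficient of a subfile is made to vanish for every other user who lacks it. Remark~\ref{rem:vdm} shows that our broadcast is a rescaled Vandermonde instance of theirs, written in another basis. Turning disjointness of sets into a triangular matrix is the method of Lov\'asz~\cite{Lovasz} and Frankl~\cite{Frankl} for the Bollob\'as set-pair theorem and its skew form. Our coefficients are resultants, as in Blokhuis's proof of that theorem~\cite{Blokhuis}. Low-degree polynomials were used to build index codes in~\cite{LS}, and symmetric polynomials of bounded degree appear in Tuninetti's work on hotplug coded caching~\cite[Sec.~6.3]{Tuninetti}, a different model. What is new here is the polynomial form of the MACC delivery and the evaluation points that make its decoding triangular.

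\subsection{Organization and Notation}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:converse} and~\ref{sec:scheme} prove the converse and the achievability, and Section~\ref{sec:conclusion} concludes. The appendix treats the determinant scheme and is not needed for the main theorem.

\textit{Notation:} We write $[a:b]$ for the set of integers $i$ with $a\le i\le b$, and $[b]=[1:b]$. The residue of $i$ modulo $K$, taken in $[K]$, is $\langle i\rangle_K$. The field with $p$ elements is $\mathbb F_p$. For a matrix $\mathbf H$, $\mathbf H[\Q,\D]$ is the submatrix with rows $\Q$ and columns $\D$, and a colon selects all rows. Empty products and empty determinants equal $1$.

\section{System Model}\label{sec:model}
\subsection{The cyclical MACC system}
Let $1\le L\le K\le N$. A server holds independent files $\w_1,\ldots,\w_N$, each uniform on $B$ bits, where $B$ is large. There are $K$ caches and $K$ users, and user $k$ reads the caches in
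\[
\A_k=\{\langle k\rangle_K,\langle k+1\rangle_K,\ldots,\langle k+L-1\rangle_K\}.
\]

$\bullet$ \textbf{Placement phase:} Each cache stores at most $MB$ bits of the library.

$\bullet$ \textbf{Delivery phase:} User $k$ requests $\w_{d_k}$, and $\mathbf d=(d_1,\ldots,d_K)$ is made known to all. The server broadcasts a function $\mathbf X_{\mathbf d}$ of the library. Each user must recover its file from $\mathbf X_{\mathbf d}$ and the caches it reads. The load $R$ is achievable if this can be done with $H(\mathbf X_{\mathbf d})\le RB$ for every $\mathbf d\in[N]^K$.

\subsection{The cyclically $L$-separated placement}
Fix $t\in[0:\lfloor K/L\rfloor]$ and let $q=K-tL$. Let $\mathfrak T$ consist of the $t$-subsets $\T\subseteq[K]$ such that $\langle\lambda-\lambda'\rangle_K\ge L$ for all distinct $\lambda,\lambda'\in\T$. Equivalently, the cyclic intervals $\A_\lambda$, $\lambda\in\T$, are pairwise disjoint. Each file $\w_n$ is cut into equal subfiles $\w_{n,\T}$, $\T\in\mathfrak T$, and $\w_{n,\T}$ is stored in the caches indexed by its \emph{support} $\T$. Since $\mathfrak T$ is invariant under rotation, $M=Nt/K$. We denote by $R^\star_{\rm cyc}$ the least achievable load with this placement.

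The users who miss the subfiles with support $\T$ form the set
\[
\Ub(\T)=\{k\in[K]:\A_k\cap\T=\emptyset\}.
\]
Each cache is read by $L$ users and no user reads two caches of $\T$, so $|\Ub(\T)|=q$. For $k\in\Ub(\T)$, put $\D_{k,\T}=\Ub(\T)\setminus\{k\}$, a set of $q-1$ users. The supports missed by user $1$ are
\[
\mathcal E_1=\{\T\in\mathfrak T:\T\subseteq[L+1:K]\}.
\]

\section{Main Results and Performance Analysis}\label{sec:main}
The load formula below is \cite[Theorem~1]{WWCC}, and the last sentence of the theorem is new. The converse is proved in Section~\ref{sec:converse} and the achievability in Section~\ref{sec:scheme}.

\begin{theorem}[Optimal load under the cyclically $L$-separated placement]\label{thm:main}
For every $(K,L,M,N)$ cyclical MACC system with $N\ge K$ and $M=Nt/K$, where $t\in[0:\lfloor K/L\rfloor]$,
\[
R^\star_{\rm cyc}=\frac{q(q+t)}{K(t+1)},\qquad q=K-tL.
\]
This load is attained by an explicit linear scheme over any finite field with at least $K$ elements. \hfill$\square$
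\end{theorem}

If $q=0$, no user misses any subfile and the load is $0$. We assume $q\ge1$ from now on. The proofs cover $t=0$, where $\mathfrak T=\{\emptyset\}$, without change.

The decoding argument also applies to the scheme of~\cite{WWCC}, as shown in the appendix.

\begin{corollary}[Any MDS generating matrix suffices]\label{cor:mds}
Suppose that every $q+t$ columns of $\mathbf H\in\mathbb F_p^{(q+t)\times K}$ are linearly independent. Then all users can decode from the messages
\[
\mathbf x_\Q=\sum_{\T\in\mathfrak T}\ \sum_{k\in\Ub(\T)}\det\mathbf H[\Q,\D_{k,\T}]\,\w_{d_k,\T},
\qquad \Q\subseteq[q+t],\quad |\Q|=q-1 .
\]
\hfill$\square$
\end{corollary}

\subsection{Theoretical Comparisons}
$\bullet$ \textbf{Comparison with the proof in~\cite{WWCC}:} The decodability proof in \cite[Appendix~C]{WWCC} selects a maximal minor of a decoding matrix whose entries are determinants. It substitutes powers of one indeterminate and finds the leading term of each entry by an exchange argument. It then isolates a unique leading term of the whole minor by a matching and a sum-of-squares identity, and ends with the Schwartz--Zippel lemma and a union bound. All of these steps are replaced here by the paragraph following~\eqref{eq:pattern}.

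$\bullet$ \textbf{Comparison with the scheme in~\cite{WWCC}:} The placement, the subpacketization, and the load are the same. The analysis in~\cite{WWCC} guarantees a good matrix when $p>Kq\binom{q+t-1}{t}$, whereas we need only $p\ge K$ and make no random choice.

\subsection{Numerical Comparisons}
Table~\ref{tab:field} lists the two sufficient field sizes at some of the parameter points used in~\cite{WWCC}.

\begin{table}[ht]
\centering
\caption{Field sizes that suffice for the optimal load.}\label{tab:field}
\begin{tabular}{lcccc}
\toprule
$(K,L,t)$ & $(6,2,2)$ & $(12,4,2)$ & $(20,4,3)$ & $(27,3,5)$\\
\midrule
$R^\star_{\rm cyc}$ & $4/9$ & $2/3$ & $11/10$ & $34/27$\\
Analysis in~\cite{WWCC} & $p>36$ & $p>480$ & $p>19200$ & $p>1415232$\\
Theorem~\ref{thm:main} & $p=7$ & $p=13$ & $p=23$ & $p=27$\\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{thm:main}: Converse Bound Under Cyclically $L$-Separated Placement}\label{sec:converse}
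We use the acyclic set of~\cite{WWCC} and prove the bound directly. Take $d_k=k$ for all $k$, and let
\[
\mathcal V=\{(k,\T)\in[K]\times\mathfrak T:\T\subseteq[k+L:K]\}.
\]
Let $\mathbf V$ collect the subfiles $\w_{k,\T}$ with $(k,\T)\in\mathcal V$, and let $\mathbf W$ collect all other subfiles of the library.

The pair $(\mathbf X_{\mathbf d},\mathbf W)$ determines $\w_1,\ldots,\w_K$ in this order. Indeed, once $\w_1,\ldots,\w_{k-1}$ are known, every subfile that is still unknown has its support in $[k+L:K]$, which is disjoint from $\A_k$. The caches of user $k$ are therefore known, and its decoder yields $\w_k$. Hence $(\mathbf X_{\mathbf d},\mathbf W)$ determines $\mathbf V$, and by independence
\begin{equation}\label{eq:acyclic}
RB\ge H(\mathbf X_{\mathbf d})\ge I(\mathbf X_{\mathbf d};\mathbf V\mid\mathbf W)=H(\mathbf V)=\frac{|\mathcal V|}{|\mathfrak T|}\,B .
\end{equation}

To count $\mathcal V$, write $\lambda_0=k$ and $\T=\{\lambda_1<\cdots<\lambda_t\}$. Then $(k,\T)\in\mathcal V$ exactly when $\lambda_0\ge1$, $\lambda_t\le K$, and $\lambda_i\ge\lambda_{i-1}+L$ for all $i\in[t]$. (The gap from $\lambda_t$ around to $\lambda_1$ then exceeds $L$ automatically.) So the substitution $e_i=\lambda_i-iL-1$ is a bijection from $\mathcal V$ to
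\[
\mathcal I=\{(e_0,\ldots,e_t)\in\mathbb Z^{t+1}:0\le e_0\le\cdots\le e_t\le q-1\},
\qquad |\mathcal I|=\binom{q+t}{t+1}.
\]
The tuples with $e_0=0$ correspond to $\mathcal E_1$, so $|\mathcal E_1|=\binom{q+t-1}{t}$. By rotation, every user misses this many supports. Every support is missed by $q$ users, so $q|\mathfrak T|=K\binom{q+t-1}{t}$. Therefore
\begin{equation}\label{eq:ratio}
\frac{|\mathcal V|}{|\mathfrak T|}=\frac{|\mathcal I|}{|\mathfrak T|}=\frac{q(q+t)}{K(t+1)},
\end{equation}
and~\eqref{eq:acyclic} is the required converse.

\section{Proof of Theorem~\ref{thm:main}: Proposed Scheme}\label{sec:scheme}
\subsection{General Polynomial-Based Caching Scheme}\label{sub:general}
Fix distinct elements $\alpha_1,\ldots,\alpha_K\in\mathbb F_p$, and regard the subfiles as vectors over $\mathbb F_p$.\footnote{This is exact when $p$ is a power of two and $|\mathfrak T|\log_2p$ divides $B$. Otherwise padding adds a number of bits that is bounded independently of $B$.} The demand vector $\mathbf d\in[N]^K$ is arbitrary.

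\subsubsection{Delivery phase}
For $\T\in\mathfrak T$ and $k\in\Ub(\T)$, let
\[
f_{k,\T}(z)=\prod_{j\in\D_{k,\T}}(z-\alpha_j).
\]
The server broadcasts the polynomial
\begin{equation}\label{eq:P}
\mathbf P(z_0,\ldots,z_t)=\sum_{\T\in\mathfrak T}\ \sum_{k\in\Ub(\T)}
f_{k,\T}(z_0)f_{k,\T}(z_1)\cdots f_{k,\T}(z_t)\,\w_{d_k,\T}.
\end{equation}
It is symmetric and has degree at most $q-1$ in each variable. Thus it suffices to send the coefficients of $z_0^{e_0}\cdots z_t^{e_t}$ for $(e_0,\ldots,e_t)\in\mathcal I$. Each has the size of one subfile, so the load is $|\mathcal I|/|\mathfrak T|$, the value in~\eqref{eq:ratio}.

\subsubsection{Decoding process}
Rotating all labels only permutes the $\alpha_j$ and the $d_j$, so it is enough to treat user $1$. This user subtracts from $\mathbf P$ the terms with $\T\notin\mathcal E_1$, which it reads from its caches, and sets $z_0=\alpha_1$. Every remaining term has $1\in\Ub(\T)$, so $f_{k,\T}(\alpha_1)=0$ whenever $k\ne1$. Only the terms requested by user $1$ survive.

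Next, for each $\Sc\in\mathcal E_1$, the user substitutes the $t$ points $\alpha_\lambda$, $\lambda\in\Sc$, for $z_1,\ldots,z_t$. This gives
\begin{equation}\label{eq:y}
\mathbf y_\Sc=\sum_{\T\in\mathcal E_1}c(\Sc,\T)\,\w_{d_1,\T},
\qquad
c(\Sc,\T)=\prod_{\lambda\in\{1\}\cup\Sc}\ \prod_{j\in\D_{1,\T}}(\alpha_\lambda-\alpha_j).
\end{equation}
The $\alpha_j$ are distinct, and $1$ lies in neither $\Sc$ nor $\D_{1,\T}$. So $c(\Sc,\T)\ne0$ exactly when $\Sc\cap\Ub(\T)=\emptyset$, that is,
\begin{equation}\label{eq:pattern}
c(\Sc,\T)\ne0\iff \A_\lambda\cap\T\ne\emptyset\ \text{ for every }\lambda\in\Sc .
\end{equation}

Since $\lambda\in\A_\lambda$, we have $c(\Sc,\Sc)\ne0$. Now suppose that $c(\Sc,\T)\ne0$. The $t$ intervals $\A_\lambda$, $\lambda\in\Sc$, are disjoint and all meet the $t$-set $\T$, so each contains exactly one element of $\T$. The element in $\A_\lambda$ is at least $\lambda$, because any part of $\A_\lambda$ that wraps around lies in $[L]$, which $\T$ avoids. Hence either $\T=\Sc$ or the elements of $\T$ have a larger sum than those of $\Sc$.

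Thus~\eqref{eq:y} is a triangular system with nonzero diagonal. User $1$ goes through the supports $\Sc\in\mathcal E_1$ in decreasing order of their sums, with ties broken arbitrarily, and obtains $\w_{d_1,\Sc}$ from $\mathbf y_\Sc$ and the subfiles already decoded. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\begin{remark}[The case $L=1$]
Let $L=1$, and evaluate $\mathbf P$ at the points $\alpha_j$ of a set $\mathcal J$ of $t+1$ users. A term survives exactly when $\T\cup\{k\}=\mathcal J$. The value is therefore the MN multicast message for $\mathcal J$, with nonzero weights on its summands. \hfill$\square$
\end{remark}

\subsection{An Example with $K=N=6$, $t=2$, and $L=2$}
We use the parameters of the example in~\cite{WWCC} and abbreviate a support $\{a,b\}$ to $ab$.

$\bullet$ \textbf{Placement phase:} Here $q=2$, and the nine supports are $13$, $14$, $15$, $24$, $25$, $26$, $35$, $36$, and $46$.

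$\bullet$ \textbf{Delivery phase:} Take $d_k=k$ and $\alpha_j=j\in\mathbb F_7$. Each $f_{k,\T}$ equals $z-j$, where $j$ is the other user who misses $\T$. Grouping the terms of~\eqref{eq:P} by $j$ gives
\[
\mathbf P=\sum_{j=1}^6(z_0-j)(z_1-j)(z_2-j)\,\mathbf v_j,
\]
where
\begin{align*}
\mathbf v_1&=\w_{2,46}+\w_{4,36}+\w_{6,35},&
\mathbf v_2&=\w_{1,46}+\w_{3,15}+\w_{5,14},\\
\mathbf v_3&=\w_{2,15}+\w_{4,26}+\w_{6,25},&
\mathbf v_4&=\w_{1,36}+\w_{3,26}+\w_{5,13},\\
\mathbf v_5&=\w_{2,14}+\w_{4,13}+\w_{6,24},&
\mathbf v_6&=\w_{1,35}+\w_{3,25}+\w_{5,24}.
\end{align*}
The server sends the four coefficients $\sum_j(-j)^r\mathbf v_j$, $r\in[0:3]$, so the load is $4/9$.

User $1$ misses the supports $35$, $36$, and $46$. All of its interference lies in $\mathbf v_1$, which disappears at $z_0=1$. After removing the cached terms, it evaluates at $(1,4,6)$, $(1,3,6)$, and $(1,3,5)$, and finds
\begin{align*}
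\mathbf y_{46}&=6\w_{1,46},\\
\mathbf y_{36}&=3\w_{1,46}+6\w_{1,36},\\
\mathbf y_{35}&=4\w_{1,46}+3\w_{1,36}+6\w_{1,35}.
\end{align*}
It solves these equations from top to bottom.

\section{Conclusion}\label{sec:conclusion}
We gave a short proof of the optimal load under the cyclically $L$-separated placement. The same set $\mathcal I$ indexes the acyclic set of the converse and the coefficients of the broadcast polynomial, which explains why the two bounds agree. Decoding consists of evaluation and back-substitution over any field with at least $K$ elements. The bounds of \cite[Theorems~2 and~3]{WWCC} for arbitrary uncoded placement are separate results, which we neither use nor improve.

\paragraph*{Disclosure of AI Usage}
The proofs and the text of this paper were produced by an AI model.

\appendices
\section{Proof of Corollary~\ref{cor:mds}}
Let $\mathbf G$ be any $(q+t)\times(t+1)$ matrix, and let $\D\subseteq[K]$ have $q-1$ elements. Laplace expansion gives
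\[
\det\bigl[\mathbf G,\mathbf H[:,\D]\bigr]=\sum_\Q g_\Q\det\mathbf H[\Q,\D],
\]
where $g_\Q$ is the signed minor of $\mathbf G$ on the rows outside $\Q$ and does not depend on $\D$. Every user can therefore compute
\begin{equation}\label{eq:laplace}
\sum_\Q g_\Q\mathbf x_\Q=\sum_{\T\in\mathfrak T}\ \sum_{k\in\Ub(\T)}\det\bigl[\mathbf G,\mathbf H[:,\D_{k,\T}]\bigr]\,\w_{d_k,\T}.
\end{equation}
For $\Sc\in\mathcal E_1$, user $1$ takes $\mathbf G=\mathbf H[:,\{1\}\cup\Sc]$. By the hypothesis on $\mathbf H$, a coefficient in~\eqref{eq:laplace} is nonzero exactly when $\{1\}\cup\Sc$ is disjoint from $\D_{k,\T}$. This is the zero pattern of the evaluations in Section~\ref{sub:general}, and the decoding there used nothing else. Rotating the labels permutes the columns of $\mathbf H$ and changes some signs, so the other users decode in the same way. \hfill$\square$

\begin{remark}[Relation between the two schemes]\label{rem:vdm}
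Let $\mathbf h(z)=(1,z,\ldots,z^{q+t-1})^{\mathsf T}$. Give $\mathbf H$ the columns $\mathbf h(\alpha_j)$, and give $\mathbf G$ the columns $\mathbf h(z_0),\ldots,\mathbf h(z_t)$. By Vandermonde's formula, each coefficient in~\eqref{eq:laplace} is a nonzero constant times
\[
\prod_{i<i'}(z_{i'}-z_i)\ \prod_{i=0}^t f_{k,\T}(z_i).
\]
The polynomials $g_\Q$ are linearly independent, since they are nonzero and have no monomial in common. So, after each term of~\eqref{eq:P} is rescaled by its constant, $\mathbf P$ and the messages $\mathbf x_\Q$ determine each other. \hfill$\square$
\end{remark}

\end{document}
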